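\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\sla}[1]{#1\hspace{-0.5em}/}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf The Ellis-Jaffe sum rule to all orders in $\alpha_s$\\[2mm]
at large $n_f$, and its heavy-quark term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate analytically the singlet part of the Ellis-Jaffe sum rule to all
orders in $\alpha_s$ at the leading order of the $1/n_f$ expansion. This gives
in particular the leading-$n_f$ terms at order $\alpha_s^5$ and beyond. We also
obtain the contribution of a heavy quark struck by the photon, with its exact
mass dependence. It is given in closed form at order $\alpha_s^2$ and, for
large $n_f$, as an explicit integral at every higher order.
\end{abstract}

The first moment of the polarized structure function $g_1$ is the main source
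of information on the part of the nucleon spin that is carried by quarks. The
EMC measurement \cite{emc} gave a value well below the one expected by Ellis
and Jaffe \cite{ej}, and the later HERMES and COMPASS data \cite{data} put the
singlet axial charge near $0.3$. Much of this information comes from $Q^2$ of a
few GeV$^2$. There the coupling is fairly large, and the charm quark is neither
light nor very heavy.

For massless quarks the singlet part of the sum rule was obtained at order
$\alpha_s$ in Ref.~\cite{kod}, at order $\alpha_s^2$ in Ref.~\cite{larin}, and
at order $\alpha_s^3$ by Larin, van Ritbergen and Vermaseren \cite{lrv}.
Baikov, Chetyrkin and K\"uhn have since calculated the non-singlet part at order
$\alpha_s^4$ \cite{bck} and have reported a four-loop result for the Ellis-Jaffe
sum rule \cite{talk}. The anomalous dimension of the singlet axial current is
available at five loops \cite{cc}. For a large number of flavours $n_f$,
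all-order results exist for the non-singlet part \cite{bk}, for this anomalous
dimension \cite{gracey}, and for unpolarized singlet structure functions
\cite{stein}. We know of none for the singlet part of the Ellis-Jaffe sum rule,
whose high orders have been estimated from its leading renormalon \cite{cp}.
With a heavy quark, the order $\alpha_s^2$ is known for the non-singlet sum rule
\cite{bfd} and, as a function of $x$, for the pure-singlet coefficient function
\cite{brs}. The three-loop heavy-quark results \cite{abl} are restricted to
$Q^2\gg m^2$.

Here we determine the leading-$n_f$ term of the singlet part at every order in
$\alpha_s$, both for massless quarks and for a heavy quark at arbitrary
$Q^2/m^2$. To our knowledge the massless terms from $\alpha_s^5$ on, the massive
terms from $\alpha_s^3$ on, and the closed form of the massive $\alpha_s^2$ term
are new. We do not obtain the complete $\alpha_s^5$ coefficient, since the terms
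subleading in $1/n_f$ are not calculated. We work at leading twist, in
$4-2\varepsilon$ dimensions, with the $\overline{\rm MS}$ coupling.

With $a_s=\alpha_s/(4\pi)$, the operator product expansion gives \cite{lrv}
\begin{equation}
\int_0^1 dx\,g_1^{p(n)}(x,Q^2)=C^{\rm ns}\Big(\pm\frac{|g_A|}{12}
+\frac{a_8}{36}\Big)+\hat C\,\frac{\hat a_0}{9},
\end{equation}
\begin{equation}\label{Chat}
\hat C=C^{\rm s}\exp\int_0^{a_s(Q^2)}\!da\,\frac{\gamma^{\rm s}(a)}{\beta(a)}
=1+\sum_{n\ge1}d_n^{\rm s}\Big(\frac{\alpha_s(Q^2)}{\pi}\Big)^n .
\end{equation}
The constants $g_A$ and $a_8$ are the non-singlet axial charges, and $\hat a_0$
is the renormalization group invariant singlet charge. The coefficient functions
$C^{\rm ns}$ and $C^{\rm s}$ are taken at $\mu^2=Q^2$. The beta function is
$\beta=da_s/d\ln\mu^2=-\beta_0a_s^2-\dots$, and $\gamma^{\rm s}$ is the
anomalous dimension of the singlet current. A finite renormalization of that
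current does not change $\hat C$. We use $C_F=4/3$ and $T_F=1/2$.

We expand in $1/n_f$ at fixed mean squared quark charge and fixed
\begin{equation}
b=b_0a_s,\qquad b_0=-\tfrac43T_Fn_f .
\end{equation}
A gluon line dressed with quark bubbles then counts as $1/n_f$, and every other
quark loop counts as $n_f$. Two classes of diagrams contribute at order $1/n_f$.
In the first, both photons and one dressed gluon are attached to the open quark
line. This class gives the result of Broadhurst and Kataev \cite{bk},
\begin{equation}\label{ns}
C^{\rm ns}=1+\frac{C_F}{b_0}\sum_{n\ge1}b^n\,\partial_u^{n-1}
\big[e^{5u/3}B^{\rm ns}(u)\big]_{u=0},\qquad
B^{\rm ns}=-\frac{3+u}{(1-u^2)(1-u^2/4)} .
\end{equation}
In the second, pure-singlet class, both photons are attached to a quark box,
which is joined to the open line by two dressed gluons. A loop with a single
photon needs at least three gluons, by colour conservation and Furry's theorem,
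and first contributes at order $1/n_f^2$. It remains to calculate the second
class.

We use the method of projectors \cite{proj}, in which the external quark has
zero momentum. Both gluons then carry the same momentum $k$. From now on momenta
are Euclidean, and
\[
s=q^2=Q^2,\qquad t=k^2,\qquad w=q\cdot k .
\]
Let $\Pi_{\mu\nu\alpha\beta}(q,k)$ be the sum of the six forward box diagrams,
with photon indices $\mu,\nu$, vertices $\gamma$, propagators
$(\sla p+im)/(p^2+m^2)$ and measure $d^4l/\pi^2$. We keep the mass $m$ of the
quark in the box, and define
\begin{equation}\label{Tdef}
T(s,t)=\tfrac1{64}\langle P_{\mu\nu\alpha\beta}\Pi_{\mu\nu\alpha\beta}\rangle,
\qquad
P_{\mu\nu\alpha\beta}=\epsilon_{\mu\nu\lambda\sigma}
\epsilon_{\alpha\beta\rho\sigma}q_\lambda k_\rho,
\qquad F=-\frac{4T}{9t},
\end{equation}
where the brackets denote the average over the directions of $q$ and $k$.

The Born amplitude is proportional to
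$\epsilon_{\mu\nu\lambda\sigma}q_\lambda\gamma_\sigma\gamma_5/s$, and the open
line with two gluons has the same form with $q\to k$. We project with
$\epsilon_{\mu\nu\lambda\sigma}q_\lambda$, whose square is $6s$, and include the
two gluon propagators and their symmetry factor $1/2$. The gauge parameter drops
out because $\Pi$ is transverse. Before regularization, the two-loop
pure-singlet term is therefore
\begin{equation}\label{two}
\frac{64}{12}\,C_FT_Fn_fa_s^2\int_0^\infty\frac{dt}{t^2}\,T
=\gamma_1a_s^2\int_0^\infty\frac{dt}{t}\,F,\qquad
\gamma_1=-12C_FT_Fn_f=9C_Fb_0 .
\end{equation}

The function $T$ can be calculated in four dimensions. The divergences of the
six diagrams cancel, and the finite term left by a gauge invariant regulator is
symmetric in all indices and is annihilated by $P$. We write
$T=T_\times+T_{\rm adj}$, for the two diagrams in which photons and gluons
alternate and the four in which the photons are adjacent. The quark momenta are
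\[
p_1=l,\quad p_2=l+q,\quad p_3=l+q+k,\quad p_4=l+k,
\]
and we put $N_i=\sla p_i+im$ and $D_i=p_i^2+m^2$.

The sum of the two alternating diagrams is invariant under
$(\mu\leftrightarrow\nu,\ q\to-q)$ and under
$(\alpha\leftrightarrow\beta,\ k\to-k)$. Writing $P$ as a determinant and using
these symmetries, we get
\begin{gather}
T_\times=\Big\langle\int\frac{d^4l}{\pi^2}\frac{\cal N}{D_1D_2D_3D_4}
\Big\rangle,\nonumber\\
{\cal N}=\tfrac1{16}\delta_{\mu\alpha}(w\delta_{\nu\beta}-2k_\nu q_\beta)\,
{\rm tr}[N_1\gamma_\mu N_2\gamma_\alpha N_3\gamma_\nu N_4\gamma_\beta].
\end{gather}
At fixed $c=l+(q+k)/2$, the reflections $q\to-q$ and $k\to-k$ permute the $D_i$.
Only the part of $\cal N$ that is even under both reflections contributes. If
$\simeq$ denotes equality of such parts, the trace gives
\begin{align}
{\cal N}\simeq{}&\tfrac18(s+t-12m^2)(st-w^2)-\tfrac12(3st-w^2)c^2\nonumber\\
&+t(c\cdot q)^2+s(c\cdot k)^2-w(c\cdot q)(c\cdot k)\nonumber\\
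\simeq{}&\tfrac12st(s+t)+m^2w^2-\tfrac32stD_4\nonumber\\
&+\tfrac12tD_2D_3+\tfrac12sD_3D_4-\tfrac12(s+t+w)D_2D_4 .\label{num}
\end{align}

The angular integrations are done by expanding in Chebyshev polynomials $U_j$
\cite{gegen}. Let $L=l^2$, $D=L+m^2$ and
\begin{equation}\label{YW}
R=\sqrt{(s+D)^2-4Ls},\qquad Y=\frac{2s}{s+D+R},\qquad
W=\frac{LY^2}{s}=Y+\frac{DY}{s}-1 .
\end{equation}
Let $y$ and $\omega$ be the functions $Y$ and $W$ with $s$ replaced by $t$. Then
\[
\frac1{D_2}=\frac Ys\sum_{j\ge0}(-\sqrt W)^jU_j(\hat l\cdot\hat q),\qquad
\big\langle U_i(\hat l\cdot\hat q)U_j(\hat l\cdot\hat k)\big\rangle_{\hat l}
=\delta_{ij}\frac{U_j(\hat q\cdot\hat k)}{j+1}.
\]
The identity $2w=D_1+D_3-D_2-D_4$ reduces the scalar box to triangles. In the
remaining average one needs $\langle U_{2j+1}(\cos\vartheta)/\cos\vartheta
\rangle=2(-1)^j$, which follows from the recurrence relation of the $U_j$. The
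averaged scalar integrals become integrals $\int_0^\infty dL$ of
\begin{align*}
\frac1{D_1D_2D_3D_4}&\to\frac{2\ln(1+W\omega)}{stD},&
\frac1{D_1D_2D_3}&\to\frac{LYy}{stD},&
\frac1{D_1D_3}&\to\frac{LYy}{st},\\
\frac{w^2}{D_1D_2D_3D_4}&\to\frac{W\omega}{2D},&
\frac1{D_1D_2}&\to\frac{LY}{sD},&
\frac w{D_1D_3}&\to-\frac{W\omega}{4}.
\end{align*}
Inserting these in Eq.~(\ref{num}) and using the last equality of
Eq.~(\ref{YW}), we find
\begin{equation}\label{Tx}
T_\times=\int_0^\infty\frac{dL}{D}\Big[(s+t)\ln(1+W\omega)
-\frac L2(Yy+Wy+Y\omega)+\frac{D+4m^2}{8}W\omega\Big].
\end{equation}

The four adjacent diagrams contribute equally, and at fixed $l$ their averages
over $q$ and $k$ factorize. Up to a conventional sign, which appears squared,
\begin{gather*}
\Big\langle\epsilon_{\mu\nu\lambda\sigma}q_\lambda
\frac{\gamma_\mu N_2\gamma_\nu}{D_2}\Big\rangle
=2\gamma_5\Big(A_1\frac{\sla l\,l_\sigma}{L}
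+A_2\Big[\gamma_\sigma-\frac{\sla l\,l_\sigma}{L}\Big]
-\frac{im}{2}A_3[\sla l,\gamma_\sigma]\Big),\\
A_1=-\frac{Y(3-W)}4,\qquad A_2=\frac W2-\frac{Y(9+W)}{12},\qquad
A_3=-\frac W{2L}.
\end{gather*}
With a prime for $s\to t$, the remaining trace gives
\begin{align}
T_{\rm adj}=\int_0^\infty\frac{L\,dL}{D^2}\Big[&DA_1A_1'-3(L-m^2)A_2A_2'
+6m^2L(A_2A_3'+A_3A_2')\nonumber\\
&+3m^2L(L-m^2)A_3A_3'\Big].\label{Ta}
\end{align}
Eqs.~(\ref{Tx}) and (\ref{Ta}) determine $F$ for any quark mass.

We first set $m=0$. Then $Y=\min(1,s/L)$ and $W=\min(L/s,s/L)$, and for
$\tau=t/s\le1$ the integrals are
\begin{align}
T_\times/s&=-(1+\tau)\big[{\rm Li}_2(-\tau)+\ln\tau\ln(1+\tau)\big]
+\tau\ln\tau-\tfrac52\tau+\tfrac16\tau^2,\nonumber\\
T_{\rm adj}/s&=-\tfrac34\tau+\tfrac{13}{36}\tau^2-\tfrac16\tau^2\ln\tau .
\end{align}
Their sum gives
\begin{equation}\label{F}
F(\tau)=1-\frac{19}{81}\tau+\frac2{27}\tau\ln\tau+\frac49\sum_{j\ge1}(-\tau)^j
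\Big[\frac{2j+1}{j^2(j+1)^2}-\frac{\ln\tau}{j(j+1)}\Big].
\end{equation}
For $\tau>1$ the symmetry $T(s,t)=T(t,s)$ gives $F(\tau)=F(1/\tau)/\tau$. The
value $F(0)=1$ is a check of the normalization. It makes the coefficient of the
infrared logarithm in Eq.~(\ref{two}) equal to $\gamma_1$, the known two-loop
anomalous dimension \cite{kod}.

The function $F$ describes the distribution of the gluon virtuality, as does the
function introduced by Neubert for the Adler function \cite{neubert}. We need
its Mellin transform
\[
B^{\rm ps}(u)=9u\int_0^\infty d\tau\,\tau^{-1-u}F(\tau),
\]
which converges for $-1<u<0$ and is defined elsewhere by continuation. A term
$\tau^j$ of Eq.~(\ref{F}), together with its image at $\tau>1$, contributes
$1/(j-u)+1/(j+1+u)$ to the integral. Logarithms follow by differentiation in
$j$. The $j$-th term of the sum thus gives
\[
\frac{(-1)^j}{u(1+u)}\Big[\frac1{(j-u)^2}+\frac1{(j+1+u)^2}-\frac1{j^2}
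-\frac1{(j+1)^2}\Big].
\]
After a shift of the summation index we arrive at
\begin{align}
B^{\rm ps}(u)={}&\frac{16u}{1+u}\sum_{j\ge1}\frac{(-1)^jj}{(j^2-u^2)^2}
-\frac5{1+u}-\frac4{(1+u)^3}\nonumber\\
&-\frac{19u}{3(1-u)(2+u)}
-\frac{2u}3\Big[\frac1{(1-u)^2}+\frac1{(2+u)^2}\Big].\label{Bps}
\end{align}
The coefficient of $u^j$ in this function is
\begin{align}
B^{\rm ps}_j={}&(-1)^j\Big[16\!\!\sum_{1\le r\le(j+1)/2}\!\!
r(1-4^{-r})\zeta_{2r+1}-5-2(j+1)(j+2)\Big]\nonumber\\
&-\frac{19+6j}{9}+\frac{19+3j}{9(-2)^j}.\label{Bj}
\end{align}

We now insert the quark bubbles and renormalize. We adapt the standard treatment
of a single chain \cite{chain} to two chains, and use the minimally subtracted
current. Put $\mu^2=Q^2=1$. At this order the bare coupling is $(1-z)a_s$, and
one bubble multiplies a gluon propagator by $z\eta\,t^{-\varepsilon}$, where
\[
z=\frac b{\varepsilon+b},\qquad
\eta=\frac{6e^{\gamma_E\varepsilon}\Gamma(1+\varepsilon)\Gamma(2-\varepsilon)^2}
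{\Gamma(4-2\varepsilon)}=1+\frac53\varepsilon+O(\varepsilon^2).
\]
At $n$ loops there are $n-2$ bubbles, which can be shared between the two gluons
in $n-1$ ways. Let ${\cal M}(\varepsilon,u)$ be the dimensionally regularized
integral $\int dt\,F/t$ with an additional factor $t^{2\varepsilon-u}$. The bare
pure-singlet coefficient function is
\begin{equation}\label{bare}
C_B^{\rm ps}=\frac{C_F}{b_0}\sum_{n\ge1}\frac{z^n}{n}\,(n-1)\varepsilon\,
h(\varepsilon,n\varepsilon),\qquad
h(\varepsilon,u)=9u\,\eta^{u/\varepsilon-2}{\cal M}(\varepsilon,u).
\end{equation}

Near $\varepsilon=u=0$ the integral $\cal M$ converges at large $t$. At small
$t$ the regularized function $T$ consists of powers $t^j$, from hard momenta in
the box, and powers $t^{j-\varepsilon}$, from soft ones. By gauge invariance the
hard part of $\Pi$ is $O(k^2)$, so the first series starts at $t^2$. The only
singularity of $\cal M$ is therefore the pole $1/u$ produced by the term
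$t^{1-\varepsilon}$. Hence $h$ is analytic at the origin, and
\[
h(0,u)=e^{5u/3}B^{\rm ps}(u).
\]

Write $(u-\varepsilon)h(\varepsilon,u)=\sum_jh_j(\varepsilon)u^j$, so that
$h_0(0)=0$. For $j\ge1$ the factor that multiplies $h_j$ in Eq.~(\ref{bare}) is
\[
\varepsilon^j\sum_{n\ge1}n^{j-1}z^n=\big[b(\varepsilon+b)\partial_b\big]^{j-1}b .
\]
This is a polynomial, equal to $(j-1)!\,b^j$ at $\varepsilon=0$. The term with
$j=0$ is
\begin{equation}\label{h0}
h_0(\varepsilon)\ln\Big(1+\frac b\varepsilon\Big)
=\int_0^bdb'\,\frac{h_0(-b')}{\varepsilon+b'}
+\int_0^bdb'\,\frac{h_0(\varepsilon)-h_0(-b')}{\varepsilon+b'} .
\end{equation}
When expanded in $b$, the first integral contains only poles, and it is removed
by the renormalization constant of the current. Its simple pole contributes
$-(C_F/b_0)\,b\,h_0(-b)$ to $\gamma^{\rm s}$. It therefore contributes
$(C_F/b_0)\int_0^bdb'\,h_0(-b')/b'$ to the exponent in Eq.~(\ref{Chat}). At
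$\varepsilon=0$ the second integral in Eq.~(\ref{h0}) cancels this contribution
exactly. Only the four-dimensional function survives, and
\begin{equation}\label{main}
\hat C=1+\frac{C_F}{b_0}\sum_{n\ge1}c_nb^n+O(1/n_f^2),\qquad
c_n=\partial_u^{n-1}\Big[e^{5u/3}\big(B^{\rm ns}+B^{\rm ps}\big)\Big]_{u=0}.
\end{equation}

For comparison with diagrammatic calculations it is useful to have $C^{\rm s}$
itself, with the current normalized so that the anomaly equation keeps its
one-loop form. This requires $\gamma^{\rm s}$. Its large-$n_f$ limit was first
treated by Gracey \cite{gracey}, and we derive it only to fix the scheme. In
this normalization $\gamma^{\rm s}=a_sn_fT_F\gamma_{FJ}$ \cite{cc}, where
$\gamma_{FJ}$ describes the minimally subtracted mixing of $G\tilde G$ into the
divergence of the current. It can be read off from the quark matrix element of
the Chern-Simons current, with the infrared cutoff $t>1$.

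At $n$ loops the $n$ placements of the bubbles cancel the factor $1/n$ from
$\int_1^\infty dt\,t^{-1-n\varepsilon}$. The angular integration supplies
$2e^{\gamma_E\varepsilon}/\Gamma(3-\varepsilon)=\eta\,\chi(-\varepsilon)$, with
\[
\chi(b)=\frac{\Gamma(4+2b)}{3\Gamma(3+b)\Gamma(2+b)^2\Gamma(1-b)} .
\]
Including the renormalization constant $1-z$ of $G\tilde G$, the matrix element
is proportional to
\[
(1-z)\chi(-\varepsilon)\sum_{n\ge1}(z\eta)^n=\chi(-\varepsilon)
\Big[\frac1{1-b(\eta-1)/\varepsilon}-\frac\varepsilon{\varepsilon+b}\Big].
\]
The coefficient of the simple pole is $b\chi(b)$, so that at order $1/n_f$
\begin{equation}\label{gam}
\gamma^{\rm s}=\gamma_1a_s^2\,\frac d{db}\big[b\chi(b)\big],\qquad
C^{\rm s}=\hat C+9C_Fa_s\chi(b).
\end{equation}
The coefficients of $C_Fn_f^{n-1}a_s^n$ in $\gamma^{\rm s}$ for $n=2,\dots,5$
come out as $-6$, $\frac43$, $\frac{26}3$ and
$\frac{40}3-\frac{128}9\zeta_3$. They agree with Eq.~(12) of Ref.~\cite{cc}.

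We next add one quark of mass $m$ and charge $e_h$, and keep $a_s$ and
$\hat a_0$ defined in the theory with $n_f$ light quarks. For $m>0$ the box is
analytic at $k=0$, so gauge invariance gives $F=O(t)$. At large $t$ one has
$F=O(1/t)$. The integral in Eq.~(\ref{two}) is now finite, and each gluon can be
given the renormalized chain $a_s/[1+b(\ln(t/Q^2)-5/3)]$. The term of the sum
rule proportional to $e_h^2$ is then
\begin{gather}
\delta_h\!\int_0^1\!dx\,g_1=-6C_FT_F\,e_h^2\,\hat a_0\,a_s^2
\sum_{j\ge0}(j+1)\,b^jM_j(\xi),\qquad\xi=\frac{Q^2}{m^2},\nonumber\\
M_j(\xi)=-\frac49\int_0^\infty\frac{dt}{t^2}
\Big(\frac53-\ln\frac t{Q^2}\Big)^j\,(T_\times+T_{\rm adj}).\label{heavy}
\end{gather}
The term with $j=0$ is the complete $e_h^2\alpha_s^2$ contribution for any
$n_f$. The others are the leading-$n_f$ terms of the higher orders.

To evaluate $M_0$ we put $m=1$, $s=\xi$ and $\ell=\ln D$. Since $T/t$ vanishes
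at both ends, $\int dt\,T/t^2=\int dT/t$. For the separate terms $g(t)$ of $T$
we use
\[
J[g]=\lim_{t_0\to0}\Big(\int_{t_0}^\infty\frac{dg}t+g'(0)\ln t_0\Big),
\]
where the subtractions cancel in the sum. The substitution
$t=y(D-Ly)/(1-y)$ makes the integrands rational and gives
\begin{gather}
J[y]=\frac{(L-1)\ell}{LD},\qquad
J[\omega]=\frac{(L^2-2L-1)\ell}{LD^2}+\frac{2-L}{2D^2},\nonumber\\
J[y\omega]=\frac{3(L+2)}{2LD}-\frac{3\ell}{L^2}.\label{J}
\end{gather}

This covers everything except the logarithm in Eq.~(\ref{Tx}). That term equals
$\frac12\xi t(\xi+t)I$, where $I$ is the averaged scalar box. Acting with
$k\cdot\partial/\partial k$ on the integrand of $I$ gives
\begin{equation}\label{ibp}
\frac{\partial(tI)}{\partial t}=\frac t4\frac{\partial I}{\partial m^2}
+\Big\langle\int\frac{d^4l}{\pi^2}\frac1{D_2D_3D_4^2}\Big\rangle
=\frac t4\frac{\partial I}{\partial m^2}+\int_0^\infty dL\,\frac{LYy}{\xi tRD}.
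\end{equation}
The integral of $I$ over $t$ is the two-loop propagator integral with four
massive lines and a massless central line. It is known \cite{kite}:
\begin{gather}
f(\xi)=\xi\int_0^\infty dt\,I
=6\zeta_3+12\lambda_3+8\varphi\lambda_2+2\varphi^2\lambda_1,\nonumber\\
\lambda_n={\rm Li}_n(e^{-\varphi})+2\,{\rm Li}_n(-e^{-\varphi}),\qquad
\xi=4\sinh^2(\varphi/2),\quad\varphi>0 .\label{f}
\end{gather}
Eqs.~(\ref{J})--(\ref{f}) lead to
\begin{equation}\label{M0I}
-9M_0=2f-\tfrac12\xi^2f'+2\xi I_0+I_1+\tfrac12I_2,
\end{equation}
where $f'=df/d\xi$ and
\begin{align*}
I_0&=\int_0^\infty dL\,\frac{Y\,[(D-2)\ell+D-1]}{RD^2},\\
I_1&=\int_0^\infty\frac{\ell\,dL}{D^3}\Big[(-4D^2+21D-22)Y
+(3D^2-8D+4)\frac{Y^2}\xi\\
&\hspace{30mm}-(D^3-3D^2+5D-2)\frac{Y^3}\xi\Big],\\
I_2&=\int_0^\infty\frac{dL}{D^3}\Big[(-7D^2+10D-3)Y
+(4D^3-12D^2+14D-6)\frac{Y^2}\xi\\
&\hspace{30mm}+(3D^2-4D+1)\frac{Y^3}\xi\Big].
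\end{align*}

We lower the powers of $Y$ with $LY^2=(\xi+D)Y-\xi$ and $2LY=\xi+D-R$, and the
powers of $1/D$ by partial integration. With $\Delta=\sqrt{\xi(\xi+4)}$, the
integrals that remain are
\begin{align*}
\int dL\,\frac YR&=\ln(1+\xi),&\int dL\,\frac{\ell\,Y}R&=\varphi^2,\\
\int dL\Big(\frac1R-\frac1D\Big)&=0,&
\int dL\,\ell\Big(\frac1R-\frac1D\Big)&=\frac{\varphi^2}2,\\
G\equiv\int\frac{dL}{DR}&=\frac{2\varphi}\Delta,&
E\equiv\int\frac{\ell\,dL}{DR}&=\frac1\Delta\int_0^\varphi\!d\psi\,\psi
\Big(2\tanh\frac\psi2+\coth\frac\psi2\Big).
\end{align*}
They follow from the substitution $v=1/(1-Y)$, for which $1<v<1+\xi$,
$dL/R=-dv/(v-1)$ and $D=(v-e^{-\varphi})(e^\varphi-v)/(v-1)$. The reduction
gives
\begin{align*}
I_0&=\tfrac12(\xi+4)E-\tfrac34\varphi^2-\kappa,\\
I_1&=(3\xi+1)\varphi^2-(2\xi^2+6\xi-8)E+\tfrac14(3\xi^3+13\xi^2+4\xi-44)G\\
&\quad+\tfrac32(11-\xi)-8\kappa-\tfrac12\rho,\\
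I_2&=3\xi+9-\tfrac12(3\xi^3+13\xi^2+14\xi+8)G+\rho,
\end{align*}
with $\kappa=(4E-2G+6)/(\xi+4)$ and $\rho=(\xi+1)(3\xi+4-5/\xi)\ln(1+\xi)$.
Differentiation of Eq.~(\ref{f}) shows that
$f'=2E-(3\xi+4)\varphi^2/\Delta^2$. The terms with $\rho$ cancel in
Eq.~(\ref{M0I}), and we are left with
\begin{equation}\label{M0}
M_0(\xi)=\frac19\Big[\xi(\xi+1)f'-2f-\frac{2\xi\varphi^2}{\xi+4}
+\frac{(5\xi+18)\varphi}{\sqrt{\xi(\xi+4)}}-9\Big].
\end{equation}

The two limits of this expression are
\begin{align}
M_0&=\frac{23}{540}\,\xi^2+O(\xi^3),&&\xi\to0,\nonumber\\
M_0&=\ln\xi-\frac59-\frac43\zeta_3+\frac{2\ln\xi+9}{3\xi}
+O\Big(\frac{\ln^2\xi}{\xi^2}\Big),&&\xi\to\infty .\label{lim}
\end{align}
The first shows that the heavy quark decouples as $Q^4/m^4$. The second can be
compared with the independent $x$-space calculation of Ref.~\cite{brs}. The
first moment of Eq.~(74) of that paper, without the finite subtraction that
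defines its M-scheme, is
\[
C_FT_F\Big[-12\ln\xi+\frac{20}3+16\zeta_3-\frac{8\ln\xi+36}{\xi}\Big]
\]
through order $1/\xi$. This equals $-12C_FT_FM_0$, as it should.

We can now state the result for the sum rule. By Eq.~(\ref{main}), the massless
singlet coefficient at any order $n$ is
\begin{equation}\label{result}
d_n^{\rm s}=\delta_n\,n_f^{\,n-1}+O(n_f^{\,n-2}),\qquad
\delta_n=\frac{c_n}{3(-6)^{n-1}},
\end{equation}
where $c_n$ is a finite sum of the coefficients in Eqs.~(\ref{ns}) and
(\ref{Bj}). The first six values are
\begin{align}
\delta_1&=-4,\nonumber\\
\delta_2&=\tfrac49+\tfrac23\zeta_3,\nonumber\\
\delta_3&=-\tfrac{193}{324}-\tfrac4{27}\zeta_3,\nonumber\\
\delta_4&=\tfrac{1351}{11664}+\tfrac{13}{162}\zeta_3+\tfrac5{18}\zeta_5,
\nonumber\\
\delta_5&=-\tfrac{4211}{13122}-\tfrac8{2187}\zeta_3-\tfrac{10}{81}\zeta_5,
\nonumber\\
\delta_6&=\tfrac{25955}{472392}+\tfrac{2645}{157464}\zeta_3
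+\tfrac{325}{2916}\zeta_5+\tfrac{35}{144}\zeta_7 .\label{deltas}
\end{align}
Eq.~(\ref{Bj}) shows that every $\delta_n$ is a rational linear combination of
$1$ and odd zeta values. Even zeta values enter $C^{\rm s}$ only through the
normalization of the current. By Eq.~(\ref{gam}), the $n_f^4$ term of the
five-loop coefficient function is
\begin{equation}
C^{\rm s}\Big|_{n_f^4(\alpha_s/\pi)^5}=-\frac{549133}{1679616}
-\frac{155}{34992}\zeta_3+\frac1{144}\zeta_4-\frac{10}{81}\zeta_5 .
\end{equation}

The first three lines of Eq.~(\ref{deltas}) test the whole derivation. In
Ref.~\cite{lrv} the highest powers of $n_f$ in $d_1^{\rm s}$, $d_2^{\rm s}$ and
$d_3^{\rm s}$ are
\[
\frac83\frac{n_f}{\beta_0},\qquad
\Big(\frac{16}{81}+\frac8{27}\zeta_3\Big)\frac{n_f^3}{\beta_0^2},\qquad
\Big(\frac{386}{2187}+\frac{32}{729}\zeta_3\Big)\frac{n_f^5}{\beta_0^3}.
\]
With $\beta_0\to-\frac23n_f$ they reproduce $\delta_1$, $\delta_2$ and
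$\delta_3$. The value of $\delta_4$ should follow from the four-loop calculation
reported in Ref.~\cite{talk}. We have not been able to make that comparison and
claim no priority for this coefficient. Table~1 compares the singlet
coefficients with the non-singlet ones of Ref.~\cite{bk}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lrrrrrr}
\hline\hline
$n$&1&2&3&4&5&6\\
\hline
non-singlet&$-1$&$0.3333$&$-0.1775$&$0.1037$&$-0.0800$&$0.0676$\\
singlet&$-4$&$1.2458$&$-0.7738$&$0.5003$&$-0.4533$&$0.4358$\\
\hline\hline
\end{tabular}\\[3mm]
{\bf Table 1.} Coefficients of $n_f^{\,n-1}(\alpha_s/\pi)^n$ at large $n_f$.
\end{center}

The behaviour at large $n$ is set by the poles of $B^{\rm ns}+B^{\rm ps}$
nearest to the origin. These are
\[
-\frac8{3(1-u)^2}-\frac{46}{9(1-u)}-\frac{31}{3(1+u)},
\]
and they give
\begin{equation}
c_n=-(n-1)!\,\Big[\frac{8n+2}3\,e^{5/3}-(-1)^n\,\frac{31}3\,e^{-5/3}
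+O(n2^{-n})\Big].
\end{equation}
The pole at $u=1$ is double, while that of $B^{\rm ns}$ is simple. This agrees
with the operator product expansion. Relative to the non-singlet one, the
singlet twist-four term carries a factor $\alpha_s(Q^2)^{2n_f/(3\beta_0)}$ (see
Ref.~\cite{cp}). At large $n_f$ this factor becomes $1/\alpha_s$, which raises
the order of the pole by one. For physical $n_f$ the exponent has the opposite
sign. We therefore do not use the substitution $n_f\to n_f-33/2$ to estimate the
full coefficients.

The mass correction of order $\alpha_s^2$ involves no large-$n_f$ approximation.
Together with the non-singlet terms of Ref.~\cite{bfd}, Eq.~(\ref{M0}) gives the
whole heavy-quark mass dependence of the sum rule at this order. For charm and
three light flavours, Eq.~(\ref{heavy}) adds $-M_0(Q^2/m_c^2)$ to the massless
coefficient $d_2^{\rm s}=-0.54959$ \cite{lrv}. At $Q^2=4m_c^2$ the addition is
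$-0.244$, whereas the large-$Q^2$ limit without power corrections would give
$+0.772$. The exact mass dependence is thus needed even for the sign of this
term in the region where $\hat a_0$ is measured.

\end{document}
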